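\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\hull}[1]{\overline{#1}}
\newcommand{\inspn}{\mathcal{I}}
\newcommand{\sublat}{\mathcal{C}}

\begin{document}

\title[A Short Proof for the Hamming Torus]{A Short Proof of the Poisson Limit for
Bootstrap Percolation on the Hamming Torus with Threshold 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slivken showed that, for bootstrap percolation with threshold 2 on the Hamming torus, the
number of internally spanned subtori of dimension $2j$ has a Poisson limit at the critical
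scale. He also showed that this limit governs whether any subtorus of that dimension
becomes open. We give a short proof of both statements, with a rate of convergence, by
counting small sets of initially open nodes.
\end{abstract}

\maketitle

Bootstrap percolation is a growth model due to Chalupa, Leath and Reich \cite{clr}. We
consider the version with threshold $2$. One starts from a random set $\omega_0$ of
\emph{open} nodes of a graph, containing each node independently with probability $p$, and
obtains $\omega_{t+1}$ from $\omega_t$ by adding all nodes with at least two neighbors in
$\omega_t$. The object of study is the final set $\omega_\infty=\bigcup_t\omega_t$.

For the nearest neighbor grid, Aizenman and Lebowitz \cite{al} found the order of the
density at which $\omega_\infty$ becomes everything, and Holroyd \cite{holroyd} found the
constant in two dimensions. For the hypercube these two steps were taken by Balogh and
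Bollob\'as \cite{bb} and by Balogh, Bollob\'as and Morris \cite{bbm}.

The \emph{Hamming torus} is the graph on $[n]^d$ in which two nodes are adjacent when they
disagree in a single coordinate. Fixing the values of $d-i$ coordinates and leaving the other
$i$ \emph{free} gives a \emph{subtorus} of dimension $i$. Gravner, Hoffman, Pfeiffer and
Sivakoff \cite{ghps} asked when $\omega_\infty$ contains a subtorus of a given dimension,
for fixed $d$ and large $n$. Slivken \cite{slivken} found the critical exponents and the
limiting probabilities for threshold $2$. Kang, Missethan and Schmid \cite{kms} later studied
the regime $d\to\infty$.

Slivken's proof works with the events that given subtori are internally spanned. Their
probabilities are estimated by induction on the dimension, using the van den Berg--Kesten
inequality. The Poisson limit then requires the joint probability of two such events for
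intersecting subtori. This takes two further inductions, which split into as many as $2^6$
cases according to the parities of the dimensions involved.

We work instead with sets of initially open nodes, and we induct on the number of nodes. No
parity cases arise. A set $S$ lies in $\omega_0$ with probability exactly $p^{|S|}$, so no
correlation inequality is needed. The joint probabilities are controlled by one observation:
at the critical scale for dimension $2j$, a ball of radius $2j$ is unlikely to contain an open
node.

Several ingredients are borrowed. Merging nearby pieces until a given scale is first reached
is the method of \cite{al}. Versions that keep both pieces of the last merge, with the scale
measured by dimension, appear in \cite{bbm,slivken,kms}. The facts in Lemma~\ref{lem.span}
are in \cite{slivken}, and the dimension bound in Lemma~\ref{lem.dim} is the analogue of one
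in \cite{bb}. Our perfect clusters are Slivken's perfect collections, a variant of the
sequentially spanning sets of \cite{bbm}, and we count them as he does. Taking moments of the
number of such configurations, without passing through subtori, is done in the second moment
argument of \cite{kms}. We prove everything that we use except the standard Chen--Stein bound.

\section{Statements}

\begin{definition}
The {\bf span} $\spn{S}$ of $S\subset[n]^d$ is the final set of the process started from $S$.
A subtorus $V$ is {\bf internally spanned} if $\spn{\omega_0\cap V}=V$.
\end{definition}

As in \cite{slivken}, we write
\begin{itemize}
\item $\inspn_i$ for the event that some subtorus of dimension $i$ is internally spanned,
\item $\sublat_i$ for the event that $\omega_\infty$ contains a subtorus of dimension $i$,
\item $Y_j$ for the number of internally spanned subtori of dimension $2j$.
\end{itemize}
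Thus $\inspn_{2j}\subset\sublat_{2j}\subset\sublat_{2j-1}$.

Throughout, we fix $d>2$, $a>0$ and an integer $j$ with
$1\le j\le J_d:=\max\{i:i(i+1)<d\}$, and we set
\[
p=an^{-d/(j+1)-j},\qquad \lambda=\binom{d}{2j}(2j)!\,2^{-j-1}a^{j+1}.
\]
Limits are taken as $n\to\infty$, and implied constants do not depend on $n$. The hypothesis
$j\le J_d$ says that $\delta:=d/(j+1)-j$ is positive. We put $\epsilon_n=n^{-1}+n^{-\delta}$
and record that
\begin{equation}\label{eq.p}
n^{d+j(j+1)}p^{j+1}=a^{j+1},\qquad n^{2j}p=an^{-\delta}.
\end{equation}

The next two results are Theorems 1.1 and 1.2 of \cite{slivken}, with error terms added and
with $\sublat_{2j}$ enlarged to $\sublat_{2j-1}$.

\begin{theorem}\label{thm.main}
We have
\[
\prob_p(\inspn_{2j})=1-e^{-\lambda}+O(\epsilon_n)
\qquad\text{and}\qquad
\prob_p(\sublat_{2j-1}\setminus\inspn_{2j})=O(\epsilon_n).
\]
\end{theorem}

Let $\Po(\lambda)$ be a Poisson variable of mean $\lambda$, and let
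$d_{TV}(Y,Z)=\frac12\sum_k|\prob(Y=k)-\prob(Z=k)|$.

\begin{theorem}\label{thm.poisson}
We have $d_{TV}(Y_j,\Po(\lambda))=O(\epsilon_n)$.
\end{theorem}

We also recover Theorem 1.3 of \cite{slivken}, on the opening of the whole torus. The
supplementary results of that paper on further growth when $d=(J_d+1)(J_d+2)$ are not
treated here.

\begin{corollary}\label{cor.full}
If $j=J_d$ and $d<(j+1)(j+2)$, then $\prob_p(\inspn_{2j}\setminus\inspn_d)\to0$ and
$\prob_p(\sublat_d)=\prob_p(\inspn_d)\to1-e^{-\lambda}$.
\end{corollary}

Section 2 shows that a set which opens a large subtorus contains a \emph{critical cluster}.
Section 3 counts clusters and finds that only one kind of critical cluster is likely to occur.
Section 4 shows that the number of clusters of that kind is nearly Poisson, and Section 5
deduces the theorems.

\section{Deterministic Results}

Let $\dis(u,v)$ be the number of coordinates in which $u$ and $v$ disagree. The distance
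between two sets is the least distance between their elements. The \emph{hull} $\hull{S}$ of a
nonempty set $S$ is the smallest subtorus containing it. The free coordinates of $\hull S$ are
those that are not constant on $S$.

\begin{lemma}\label{lem.span}
{\rm(a)} A union of subtori at pairwise distance at least $3$ is its own span.

{\rm(b)} If $V$ is a subtorus and $\dis(V,u)\le2$, then
$\spn{V\cup\{u\}}=\hull{V\cup\{u\}}$.
\end{lemma}

\begin{proof}
(a) A node outside a subtorus has at most one neighbor in it, and no node has neighbors in
two sets at distance at least $3$.

(b) By (a) the span lies in the hull, so we need only show that the hull becomes open. This is
trivial if $u\in V$. If $\dis(V,u)=1$, the hull consists of $n$ parallel copies of $V$. Let $V'$
be the copy containing $u$. Each node of $V'$ has a neighbor in $V$, so it opens once it has an
open neighbor in $V'$. As $V'$ is connected, all of it opens. Each remaining node of the hull
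has a neighbor in $V$ and another in $V'$, so it opens too.

If $\dis(V,u)=2$, some node $w$ is adjacent both to $u$ and to a node of $V$, and $w$ opens.
Applying the previous cases to $V$ and $w$, and then to $\hull{V\cup\{w\}}$ and $u$, opens a
subtorus containing $V\cup\{u\}$.
\end{proof}

\begin{definition}\label{def.cluster}
A {\bf $0$-cluster} is a set with one node. If an $s$-cluster $A$ and a $t$-cluster $B$ are
disjoint and $\dis(\hull A,\hull B)\le2$, then $A\cup B$ is an {\bf $(s+t+1)$-cluster} of
{\bf type} $(s,t)$. (A cluster may have several types.)

The {\bf perfect} clusters are the $0$-clusters and, recursively, the $k$-clusters
$A\cup\{v\}$ in which $A$ is a perfect $(k-1)$-cluster and
\begin{equation}\label{eq.perfect}
\dis(\hull A,v)\le2,\qquad \dis(u,v)=2k\quad\text{for all }u\in A.
\end{equation}
\end{definition}

\begin{lemma}\label{lem.dim}
A $k$-cluster $S$ has $k+1$ nodes and $\dim\hull S\le2k$. In particular its diameter is at most
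$2k$. If $S$ is perfect, then $\dim\hull S=2k$ and $\spn S=\hull S$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. If $\dis(\hull A,\hull B)\le2$, then at
most two coordinates are constant on $A$ and on $B$ but not on $A\cup B$. Hence
$\dim\hull{A\cup B}\le\dim\hull A+\dim\hull B+2$, which gives the dimension bound. A perfect
$k$-cluster has two nodes at distance $2k$, so equality holds for it. It spans its hull by the
induction hypothesis and Lemma~\ref{lem.span}(b).
\end{proof}

\begin{definition}
A cluster is {\bf critical} if it has a type $(s,t)$ with $s,t<j\le s+t+1$.
\end{definition}

\begin{lemma}\label{lem.witness}
If $\spn S$ contains a subtorus $V$ of dimension at least $2j-1$, then some subset of $S$ is a
critical cluster.
\end{lemma}

\begin{proof}
Partition $S$ into as few clusters as possible. No two parts can be merged, so their hulls are
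at pairwise distance at least $3$. By Lemma~\ref{lem.span}(a) the union of these hulls contains
$\spn S$. Since $V$ is connected, it lies in one of them. By Lemma~\ref{lem.dim} the
corresponding part is a $k$-cluster with $2k\ge2j-1$, that is, with $k\ge j$.

Now take the least $k\ge j$ for which $S$ contains a $k$-cluster, and let $(s,t)$ be a type of
that cluster. Then $S$ contains an $s$-cluster and a $t$-cluster with $s,t<k$, so $s,t<j$ by
minimality.
\end{proof}

\section{Critical Probability}

\subsection{Counting Clusters}

Let $N_k$ be the number of $k$-clusters in $[n]^d$, let $L_k$ be the number of perfect ones,
and let $N_{s,t}$ be the number of clusters of type $(s,t)$. We use repeatedly that a ball of
radius $r$ has $O(n^r)$ nodes.

\begin{lemma}\label{lem.count}
For each fixed $k\ge0$, and all $s,t\ge 0$ with $s+t+1=k$,
\[
N_k=O\big(n^{d+k(k+1)}\big),\qquad N_{s,t}=O\big(n^{d+k(k+1)-2st}\big).
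\]
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $N_0=n^d$. To specify a cluster $A\cup B$ of type
$(s,t)$, first choose $A$, in $O(n^{d+s(s+1)})$ ways. Next choose one node of $B$. It is within
distance $2k$ of $A$ by Lemma~\ref{lem.dim}, so there are $O(n^{2k})$ choices. Finally choose
$B$. By symmetry every node lies in the same number of $t$-clusters, namely
$(t+1)N_t/n^d=O(n^{t(t+1)})$. The bound on $N_{s,t}$ follows from the identity
\[
s(s+1)+2k+t(t+1)=k(k+1)-2st,
\]
and summing over types gives the bound on $N_k$.
\end{proof}

\begin{lemma}\label{lem.perfect}
Put $c_0=1$, and $c_k=\binom d{2k}(2k)!\,2^{-k-1}$ for $k\ge1$. For $0\le k\le j$,
\[
L_k=\big(c_k+O(n^{-1})\big)n^{d+k(k+1)},\qquad N_k-L_k=O\big(n^{d+k(k+1)-1}\big).
\]
\end{lemma}

\begin{proof}
We use induction again, the case $k=0$ being trivial. Let $k\ge1$ and let $A$ be a perfect
$(k-1)$-cluster, so that $\hull A$ has $2k-2$ free coordinates. A node $v$ is within distance
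$2$ of $\hull A$ when it disagrees with $\hull A$ in at most two fixed coordinates. It satisfies
\eqref{eq.perfect} when it disagrees in exactly two and also avoids, in each free coordinate,
the at most $k$ values taken by $A$. Each of these two conditions on $v$ holds for
\[
\binom{d-2k+2}{2}n^{2k}+O(n^{2k-1})
\]
nodes, and so only $O(n^{2k-1})$ nodes satisfy the first but not the second.

A perfect $1$-cluster arises from two pairs $(A,v)$. For $k\ge2$ a perfect $k$-cluster arises
from only one: $A$ has at least two nodes and diameter less than $2k$, so $v$ is the only node
at distance $2k$ from all the others. The formula for $L_k$ follows, since
$c_1=\frac12\binom d2c_0$ and $c_k=\binom{d-2k+2}2c_{k-1}$ for $k\ge2$.

A $k$-cluster that is not perfect falls into at least one of three classes.
\begin{itemize}
\item It has a type $(s,t)$ with $st\ge1$. By Lemma~\ref{lem.count} there are
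$O(n^{d+k(k+1)-2})$ of these.
\item It is $A\cup\{v\}$, where $A$ is a $(k-1)$-cluster that is not perfect. There are
$(N_{k-1}-L_{k-1})\,O(n^{2k})$ of these.
\item It is $A\cup\{v\}$, where $A$ is perfect and $\dis(\hull A,v)\le2$, but
\eqref{eq.perfect} fails. There are $L_{k-1}\,O(n^{2k-1})$ of these.
\end{itemize}
As $(k-1)k+2k=k(k+1)$, each class has size $O(n^{d+k(k+1)-1})$.
\end{proof}

\subsection{Critical Clusters in $\omega_0$}

Call a set \emph{present} if it is contained in $\omega_0$. A $k$-cluster is present with
probability $p^{k+1}$.

\begin{proposition}\label{prop.critical}
With probability $1-O(\epsilon_n)$, every critical cluster that is present is a perfect
$j$-cluster.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.perfect} and \eqref{eq.p}, the expected number of present $j$-clusters that
are not perfect is $(N_j-L_j)p^{j+1}=O(n^{-1})$.

A critical cluster that is not a $j$-cluster has a type $(s,t)$ with $s,t\le j-1$ and
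$s+t+1=j+r$ for some $r\ge1$. This forces $s,t\ge r$, and hence $2st\ge r(r+1)$. Since
$(j+r)(j+r+1)=j(j+1)+2jr+r(r+1)$, Lemma~\ref{lem.count} and \eqref{eq.p} give
\[
N_{s,t}\,p^{j+r+1}=O\big(n^{d+j(j+1)}p^{j+1}\,(n^{2j}p)^r\big)=O(n^{-\delta}).
\]
There are at most $j^2$ such types, so the union bound completes the proof.
\end{proof}

\section{Poisson Approximation}

We quote the Chen--Stein bound in the following form.

\begin{theorem}[Arratia, Goldstein and Gordon {\cite[Theorem 1]{agg}}]\label{thm.agg}
Let $(X_\alpha)$ be a finite family of indicator variables whose sum $X$ has mean $\mu>0$.
Suppose that each index $\alpha$ has a set of indices $B_\alpha\ni\alpha$ such that $X_\alpha$
is independent of $(X_\beta)_{\beta\notin B_\alpha}$. Then $d_{TV}(X,\Po(\mu))\le b_1+b_2$,
where
\[
b_1=\sum_\alpha\sum_{\beta\in B_\alpha}\expect[X_\alpha]\,\expect[X_\beta],\qquad
b_2=\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\expect[X_\alpha X_\beta].
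\]
\end{theorem}

From now on $X$ is the number of perfect $j$-clusters that are present. By
Lemma~\ref{lem.perfect} and \eqref{eq.p}, its mean is
\[
\mu=L_jp^{j+1}=\lambda+O(n^{-1}).
\]

\begin{proposition}\label{prop.poisson}
We have $d_{TV}(X,\Po(\lambda))=O(\epsilon_n)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm.agg} to the indicators that the perfect $j$-clusters $S$ are present,
with $B_S$ the set of perfect $j$-clusters that meet $S$. Every node of a cluster $T\in B_S$ is
within distance $2j$ of $S$, so there are $O(n^{2jm})$ such $T$ with $|T\setminus S|=m$.
Therefore
\[
b_2=\sum_Sp^{j+1}\sum_{T\in B_S\setminus\{S\}}p^{|T\setminus S|}
=\mu\sum_{m=1}^jO\big((n^{2j}p)^m\big)=O(n^{-\delta}).
\]
Since $p^{|S|+|T|}\le p^{|S\cup T|}$, we also have $b_1\le\mu p^{j+1}+b_2=O(n^{-\delta})$.
Finally, $d_{TV}(\Po(\mu),\Po(\lambda))\le|\mu-\lambda|=O(n^{-1})$.
\end{proof}

\section{Proofs of Theorems}

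Let $G$ be the event that
\begin{itemize}
\item[(i)] every critical cluster that is present is a perfect $j$-cluster, and
\item[(ii)] every perfect $j$-cluster $S$ that is present satisfies $\omega_0\cap\hull S=S$.
\end{itemize}
The hull in (ii) has $n^{2j}$ nodes, so (ii) fails with probability at most
$\mu n^{2j}p=O(n^{-\delta})$. Together with Proposition~\ref{prop.critical}, this gives
$\prob_p(G^c)=O(\epsilon_n)$.

\begin{proof}[Proof of Theorem \ref{thm.poisson}]
By Proposition~\ref{prop.poisson} it is enough to show that $Y_j=X$ on $G$. By
Lemma~\ref{lem.dim}, the map $S\mapsto\hull S$ sends present perfect $j$-clusters to internally
spanned subtori of dimension $2j$. It is injective by (ii). To see that it is onto, let $V$ be
such a subtorus. By Lemma~\ref{lem.witness}, $\omega_0\cap V$ contains a critical cluster $S$,
which is a perfect $j$-cluster by (i). Then $\hull S\subset V$ and both have dimension $2j$, so
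$\hull S=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The first estimate follows from Theorem~\ref{thm.poisson}, as $\inspn_{2j}=\{Y_j\ge1\}$. If
$\sublat_{2j-1}$ occurs, then $\omega_0$ contains a critical cluster by
Lemma~\ref{lem.witness}. On $G$ this implies $Y_j=X\ge1$. Hence
$\sublat_{2j-1}\setminus\inspn_{2j}\subset G^c$, which gives the second estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.full}]
Let $m=\min\{2j+2,d\}$. From $j+1<d<(j+1)(j+2)$ we get $\eta:=m-d/(j+1)-j>0$. A subtorus $V$
with $2j\le\dim V<d$ has at least $n^m/2$ nodes at distance $1$ or $2$ from it. The probability
that none of them lies in $\omega_0$ is at most $\exp(-an^\eta/2)$. There are only $(n+1)^d$
subtori, so with probability tending to $1$ every such $V$ has a node of $\omega_0$ at distance
$1$ or $2$. In that case, by Lemma~\ref{lem.span}(b), no such $V$ is a largest subtorus in
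$\omega_\infty$. Thus $\prob_p(\sublat_{2j}\setminus\sublat_d)\to0$. Since
$\inspn_{2j}\subset\sublat_{2j}$ and $\inspn_d=\sublat_d\subset\sublat_{2j}$, both claims now
follow from Theorem~\ref{thm.main}.
\end{proof}

\end{document}
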